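\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A Short Proof of Persistence of Periodic Orbits]
{A Short Proof of Persistence and Smooth Dependence on Parameters of
Periodic Orbits in Functional Differential Equations Close to an ODE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang, Gimeno and de la Llave showed that a nondegenerate periodic orbit
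of an ordinary differential equation persists under small functional
perturbations, and that the new orbit and its frequency depend smoothly
on parameters. We give a short proof of both results, with no additional
hypotheses and no loss of regularity.

We treat the functional term as a periodic forcing, solve the forced
ordinary differential equation exactly, and iterate. The resulting map
is a contraction because its whole argument carries the small parameter.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a shorter proof of the two main results of Yang,
Gimeno and de la Llave, \cite[Theorems 4.5 and 4.6]{YGL}. (We follow the
numbering of the arXiv version.) They state that a nondegenerate
periodic orbit of an ordinary differential equation (ODE) survives when
a small functional term is added, and that the new orbit is of class
$C^{\ell+\Lip}$ jointly in the angle and the parameters.

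The problem is to solve an equation $F(z)=\ep\cP(z)$. Here $z$ is a
parameterized loop together with a frequency, $F$ comes from the ODE,
and $\cP$ comes from the functional term. In \cite{YGL} the linear part
of $F$ is inverted and the nonlinear remainder is moved to the right
hand side. This remainder has no factor $\ep$ and contains a derivative
of the unknown, and most of the estimates are spent on it. To obtain an
invariant set, $\ell+3$ radii are tuned one after another. To obtain a
contraction, one integrates by parts.

We invert $F$ itself, and iterate
\[
z\longmapsto F^{-1}\big(\ep\cP(z)\big).
\]
The local inverse comes from the classical inverse function theorem,
applied to the ODE alone. No remainder is left, and everything fed to
$F^{-1}$ has size $\ep$. Consequently the map is a contraction of the
very ball on which the hypotheses are stated. We need no hierarchy of
radii, no integration by parts, and no interpolation or compactness.

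The same map gives the dependence on parameters, whose proof is only
outlined in \cite{YGL}. One more observation is needed there. The
hypothesis bounds derivatives in the angle and in the parameters
separately, while the conclusion involves mixed derivatives. We recover
these from the invariance of the equation under time translations.

The argument also gives slightly more. The correction is $O(\ep)$ in the
highest norm, and autonomous equations with small delays, which need a
separate proof in \cite{YGL}, become a corollary. We do not discuss the
extensions in \cite{YGL} to time periodic equations or to partial
differential equations.

\subsection{Background on Functional Differential Equations}
For constant delays, periodic orbits of a functional differential
equation (FDE) can be continued using the semiflow \cite{HV}. For
state-dependent delays, the general theory provides a semiflow of class
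$C^1$ \cite{Wa,HKWW}, which is not enough for higher regularity. With
advanced arguments there may be no semiflow at all. This is the reason
for working directly in spaces of periodic functions.

\subsection{Related Results in the Literature}
The proof of \cite{YGL} is made quantitative in \cite{GLMY}, where it
becomes a system of six polynomial inequalities. The method is extended
in \cite{GLY} to uniformly hyperbolic solutions of smoother vector
fields. Sieber \cite{Si} reduces periodic problems to finite dimensional
equations, assuming that the functional is differentiable in an extended
sense. Albers and Seifert \cite{AS} treat small constant delays with the
polyfold implicit function theorem. The recent work \cite{BBCCL}
validates periodic orbits far from the ODE regime by a
Newton--Kantorovich argument in $C^1$, which uses the derivative of the
delay term. Here, as in \cite{YGL}, no derivative of $\cP$ with respect
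to $z$ is assumed to exist.

Several of our ingredients are borrowed. The formulation and the
hypotheses are those of \cite{YGL}, and the linear computation in
Lemma~\ref{lem:forced} is the classical one, also used there.
Contracting in a weak norm on a ball of a strong norm is a device found
in Lanford \cite{La} and used in \cite{Si,YGL}. A Lipschitz hypothesis
in the $C^1$ distance appears in \cite{GLY}. Freezing a troublesome term
at the previous iterate is an old form of successive approximation, and
recovering mixed derivatives from directional ones is familiar from
results such as \cite{Bo}. Our contribution is the way these are
combined, in particular the choice of the operator and
Lemma~\ref{lem:mixed}.

\subsection{Organization of the Paper}
Sections~\ref{sec:form} and~\ref{sec:para} set up the problem.
The theorems are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proof}. Section~\ref{sec:small} treats small delays.
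Appendix~\ref{app} recalls the calculus that we use and discusses the
parameter domain.

\section{Formulation of the Problem}\label{sec:form}

Let $f\colon\R^n\to\R^n$ be a vector field such that $\dot x=f(x)$ has a
nonconstant periodic solution. We study the FDE
\begin{equation}\label{fde}
\dot x(t)=f(x(t))+\ep P(x_t,\ga),
\qquad x_t(s)=x(t+s),\quad s\in[-h,h].
\end{equation}
The parameter $\ga$ ranges over a bounded open set $O\subset\R^m$. The
functional $P$ takes values in $\R^n$, and only needs to be defined on
sufficiently regular segments.

\section{Parameterization Method}\label{sec:para}

Let $\T=\R/\Z$, and write the unperturbed solution as $K_0(\om_0t)$,
with $K_0\colon\T\to\R^n$ and $\om_0\ne0$. Thus
\begin{equation}\label{eq0}
\om_0K_0'=f\circ K_0 .
\end{equation}
For a pair $z=(K,\om)$, with $K\colon\T\to\R^n$ and $\om\in\R$, put
\[
F(z)=\om K'-f\circ K,\qquad
\cP(K,\om,\ga,\theta)=P\big(s\mapsto K(\theta+\om s),\,\ga\big).
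\]
We write $\cP(z)$ for the function $\cP(K,\om,\ga,\cdot)$, and
$z_0=(K_0,\om_0)$. Then $x(t)=K(\theta+\om t)$ solves \eqref{fde} for
every $\theta$ if and only if $z$ solves the invariance equation
\begin{equation}\label{inv}
F(z)=\ep\cP(z).
\end{equation}
Directly from the definition of $\cP$, for every $a\in\R$,
\begin{equation}\label{shift}
\cP\big(K(\cdot+a),\om,\ga,\theta\big)=\cP(K,\om,\ga,\theta+a).
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Assumptions}
We write $\|G\|_0$ for the supremum norm and, for $j\ge1$,
\[
\|G\|_j=\|G\|_{C^{j-1+\Lip}}
=\max\big\{\|G\|_0,\dots,\|D^{j-1}G\|_0,\ \Lip(D^{j-1}G)\big\}.
\]
Lipschitz constants are taken along segments contained in the domain;
see Appendix~\ref{app:domain}. The norm of a pair is the larger of the
two norms.

Fix an integer $\ell\ge1$ and assume $\|f\|_{\ell+1}<\infty$. (After a
cutoff, only a neighborhood of the orbit matters.) Repeated use of
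\eqref{eq0} gives $\|K_0'\|_{\ell+1}<\infty$. Let $\Phi$ solve
$\om_0\Phi'=Df(K_0)\Phi$ with $\Phi(0)=\Id$, and let $M=\Phi(1)$.
Differentiating \eqref{eq0} shows that
$K_0'(\theta)=\Phi(\theta)K_0'(0)$, so $MK_0'(0)=K_0'(0)$.
The nondegeneracy assumption is:
\begin{itemize}
\item[(H1)] The eigenvalue $1$ of $M$ is algebraically simple.
\end{itemize}
Hence $\R^n=E\oplus\R K_0'(0)$, where $E$ is the range of $\Id-M$, and
$\Id-M$ is invertible on $E$.

Fix any $\rho>0$, and set
\begin{gather*}
\cB_\rho=\{z:\|z-z_0\|_{\ell+1}\le\rho\},\\
d(z,\tilde z)=\max\big\{\|K-\tilde K\|_0,\
\|\partial_\theta K-\partial_\theta\tilde K\|_0,\
\|\om-\tilde\om\|_0\big\}.
\end{gather*}
For a given $\ga$, we assume that there are constants $\phi,\alpha>0$
such that:
\begin{itemize}
\item[(H2.1)] $\|\cP(z)\|_\ell\le\phi$ for all $z\in\cB_\rho$.
\item[(H3.1)] $\|\cP(z)-\cP(\tilde z)\|_0\le\alpha\,d(z,\tilde z)$ for
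all $z,\tilde z\in\cB_\rho$.
\end{itemize}

To study the dependence on $\ga$ we use families
$z_\ga=(K_\ga,\om_\ga)$, that is, pairs $K\colon\T\times O\to\R^n$ and
$\om\colon O\to\R$. The formulas above, with norms now taken over all
the variables, define a ball $\cB_\rho(O)$ and a distance $d$ on it.
For a family, $\cP(z)$ denotes the function
$(\theta,\ga)\mapsto\cP(K_\ga,\om_\ga,\ga,\theta)$.
\begin{itemize}
\item[(H2.2)] For all $z\in\cB_\rho(O)$, $\theta\in\T$ and $\ga\in O$,
\[
\|\cP(z)(\cdot,\ga)\|_\ell\le\phi,\qquad
\|\cP(z)(\theta,\cdot)\|_{\ell+1}\le\phi .
\]
\item[(H3.2)] (H3.1) holds for every $\ga\in O$, with the same $\alpha$.
\end{itemize}

\begin{remark}
These assumptions follow from those of the same name in \cite{YGL}.
That paper uses one radius for $K$ and another for $\om$, and we take
$\rho$ below both. Its Lipschitz conditions omit the term
$\partial_\theta K$ from $d$, so they are stronger than ours. Its (H3.2)
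is stated for families, and gives ours when applied to families that are
constant in $\ga$.
\end{remark}

\subsection{Main Theorems}
Below, $c$ and $C$ denote positive constants that may change from line
to line. They depend only on $f$, $K_0$, $\ell$, $\rho$ and, for
families, on $m$ and a bound for $|\ga|$ on $O$.

\begin{theorem}[Persistence]\label{thm:per}
Let $f$ be $C^{\ell+\Lip}$, and assume \textup{(H1)}, \textup{(H2.1)}
and \textup{(H3.1)} for a given $\ga\in O$. If
$|\ep|\le\ep_0=c/(\phi+\alpha)$, then \eqref{fde} has a periodic orbit,
with parameterization $K$ and frequency $\om$ satisfying
\[
\|K-K_0\|_{C^{\ell+\Lip}(\T)}+|\om-\om_0|\le C\phi|\ep| .
\]
\end{theorem}

\begin{theorem}[Smooth Dependence on Parameters]\label{thm:smooth}
Let $f$ be $C^{\ell+\Lip}$, and assume \textup{(H1)}, \textup{(H2.2)}
and \textup{(H3.2)}. If $|\ep|\le\ep_0=c/(\phi+\alpha)$, then
\eqref{fde} has a periodic orbit $(K_\ga,\om_\ga)$ for every $\ga\in O$,
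such that $K_\ga(\theta)$ is jointly $C^{\ell+\Lip}$ in $(\theta,\ga)$
and $\om_\ga$ is $C^{\ell+\Lip}$ in $\ga$. Moreover,
\[
\|K-K_0\|_{C^{\ell+\Lip}(\T\times O)}
+\|\om-\om_0\|_{C^{\ell+\Lip}(O)}\le C\phi|\ep| .
\]
\end{theorem}

\subsection{Some Comments on the Theorems}

\begin{remark}\label{rmk:ep}
Since $c$ and $C$ do not depend on $P$, the functional may depend on
$\ep$. It suffices that $\ep\phi(\ep)$ and $\ep\alpha(\ep)$ tend to zero
with $\ep$.
\end{remark}

\begin{remark}
The phase of $K$ is fixed by the condition $K(0)-K_0(0)\in E$, as in
\cite{YGL}. With this normalization the solution is locally unique; see
Remark~\ref{rmk:unique}.
\end{remark}

\section{Proofs}\label{sec:proof}

We first solve the ODE with a given forcing $g$, and estimate the
solution in a weak norm and in a strong norm. The functional $P$ plays
no role in these two steps. Then we substitute $g=\ep\cP(z)$. Products
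and compositions are estimated by the Leibniz and chain rules, in the
form recalled in Lemma~\ref{lem:calc}.

\subsection{The Forced Equation}
Consider the affine Banach space
\[
Z=\{(K,\om)\in C^1(\T,\R^n)\times\R:\ K(0)-K_0(0)\in E\},
\]
whose distance is $d$.

\begin{lemma}\label{lem:forced}
The map $F$ sends a neighborhood $N$ of $z_0$ in $Z$ bijectively onto a
ball around $0$ in $C^0(\T,\R^n)$. Its inverse $S$ is $C^{\ell+\Lip}$.
In particular, $S(0)=z_0$ and
\begin{equation}\label{lip}
d\big(S(g),S(\tilde g)\big)\le C\|g-\tilde g\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
The term $\om K'$ is bounded and bilinear. The map $K\mapsto f\circ K$
is $C^{\ell+\Lip}$ on $C^0$, by Taylor's formula for $f$ at each
$\theta$. So $F\colon Z\to C^0$ is $C^{\ell+\Lip}$ near $z_0$, with
$F(z_0)=0$ and
\[
DF(z_0)(u,\sigma)=\om_0u'-Df(K_0)u+\sigma K_0' .
\]
Since $\Phi^{-1}K_0'=K_0'(0)$, the solutions of $DF(z_0)(u,\sigma)=g$ on
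$\R$ are
\[
u(\theta)=\Phi(\theta)\Big(u(0)-\frac{\sigma\theta}{\om_0}K_0'(0)
+\frac1{\om_0}\int_0^\theta\Phi^{-1}g\Big).
\]
Such a solution is periodic exactly when $u(1)=u(0)$, that is,
\[
(\Id-M)u(0)+\frac{\sigma}{\om_0}K_0'(0)
=\frac1{\om_0}M\int_0^1\Phi^{-1}g .
\]
By (H1), this determines a unique $(u(0),\sigma)\in E\times\R$. Thus
$DF(z_0)$ is an isomorphism, and the inverse function theorem
(Lemma~\ref{lem:ift}) applies.
\end{proof}

\subsection{Propagated Bounds}

\begin{lemma}\label{lem:prop}
If $\|g\|_\ell\le c$, then $\|S(g)-z_0\|_{\ell+1}\le C\|g\|_\ell$.
\end{lemma}

\begin{proof}
Let $S(g)=(K_0+u,\om)$ and $\eta=\|g\|_\ell$. By \eqref{lip},
$\|u\|_0+|\om-\om_0|\le C\eta$, so $|\om-\om_0|<|\om_0|/2$ if $c$ is
small. Subtracting \eqref{eq0} from $F(S(g))=g$ gives
\begin{equation}\label{boot}
\partial_\theta u=\frac1\om\big(Au+g-(\om-\om_0)K_0'\big),
\qquad A=\int_0^1Df(K_0+su)\,ds .
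\end{equation}
Suppose $\|u\|_j\le C\eta$ for some $0\le j\le\ell$. Then $\|A\|_j\le C$,
because $\|Df\|_\ell<\infty$. So \eqref{boot} gives
$\|\partial_\theta u\|_j\le C\eta$, and hence $\|u\|_{j+1}\le C\eta$.
The lemma follows by induction on $j$.
\end{proof}

\subsection{The Operator and the Proof of Theorem~\ref{thm:per}}
\label{sec:op}
For $z\in\cB_\rho$, define
\begin{equation}\label{op}
\Gamma(z)=S\big(\ep\cP(z)\big).
\end{equation}
Let $|\ep|(\phi+\alpha)$ be small. By (H2.1) and Lemma~\ref{lem:prop},
$\Gamma$ is well defined and
\begin{equation}\label{self}
\|\Gamma(z)-z_0\|_{\ell+1}\le C\phi|\ep|\le\rho .
\end{equation}
By (H3.1) and \eqref{lip},
\begin{equation}\label{contr}
d\big(\Gamma(z),\Gamma(\tilde z)\big)\le C\alpha|\ep|\,d(z,\tilde z)
\le\tfrac12\,d(z,\tilde z).
\end{equation}
The space $(\cB_\rho,d)$ is complete, since the bound that defines it
passes to uniform limits (Lemma~\ref{lem:calc}(c)). So $\Gamma$ has a
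fixed point $z_*$. Applying $F$ to $z_*=\Gamma(z_*)$ gives \eqref{inv},
and \eqref{self} is the required estimate. \qed

\begin{remark}\label{rmk:unique}
For any $z\in N\cap\cB_\rho$ we have $z=S(F(z))$. Hence \eqref{lip} and
\eqref{contr} give the a posteriori bound
\[
d(z,z_*)\le2\,d(z,\Gamma(z))\le C\|F(z)-\ep\cP(z)\|_0 .
\]
In particular, $z_*$ is the only solution of \eqref{inv} in
$N\cap\cB_\rho$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:smooth}}
We apply the operator \eqref{op} at each value of $\ga$. Only the bound
\eqref{self} needs a new argument, and we split it into a bound for $S$
and a bound for $\cP$. In this subsection, functions on $\T\times O$ are
differentiated in the sense of distributions; see \eqref{weak}.

\begin{lemma}\label{lem:family}
If $g\colon\T\times O\to\R^n$ satisfies $\|g\|_{\ell+1}\le c$, then the
family $z_\ga=S(g(\cdot,\ga))$ satisfies
$\|z-z_0\|_{\ell+1}\le C\|g\|_{\ell+1}$.
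\end{lemma}

\begin{proof}
Let $z=(K_0+u,\om)$ and $\eta=\|g\|_{\ell+1}$. By Taylor's formula, the
map $\ga\mapsto g(\cdot,\ga)$ from $O$ to $C^0(\T,\R^n)$ is
$C^{\ell+\Lip}$, with norm at most $\eta$. Compose it with the
$C^{\ell+\Lip}$ map $S$, and recall that $S(0)=z_0$. The chain rule
shows that $\|\om-\om_0\|_{\ell+1}\le C\eta$, and that $u$ and its
derivatives in $\ga$ alone, up to order $\ell+1$, are bounded by
$C\eta$. In particular $\|1/\om\|_\ell\le C$.

Now repeat the induction of Lemma~\ref{lem:prop}, with norms on
$\T\times O$. If $\|u\|_j\le C\eta$ and $j\le\ell$, then \eqref{boot}
gives $\|\partial_\theta u\|_j\le C\eta$. A partial derivative of order
$j+1$ either contains $\partial_\theta$ or is a derivative in $\ga$
alone. Hence $\|u\|_{j+1}\le C\eta$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Under \textup{(H2.2)}, $\|\cP(z)\|_{\ell+1}\le C\phi$ on $\T\times O$
for all $z\in\cB_{\rho/2}(O)$.
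\end{lemma}

\begin{proof}
Let $z=(K,\om)$ and $p=\cP(z)$. By (H2.2), $p$ is continuous. Consider
the shear $T_s(\theta,\ga)=(\theta+s\ga_1,\ga)$, with $|s|\le1$. Since
$O$ is bounded and $\|K_0'\|_{\ell+1}<\infty$,
\begin{align*}
\|K\circ T_s-K_0\|_{\ell+1}
&\le\|(K-K_0)\circ T_s\|_{\ell+1}
+\Big\|s\ga_1\int_0^1K_0'(\theta+ts\ga_1)\,dt\Big\|_{\ell+1}\\
&\le(1+|s|)^{\ell+1}\rho/2+C|s| .
\end{align*}
So $(K\circ T_s,\om)\in\cB_\rho(O)$ for $|s|\le c$. By \eqref{shift},
$\cP(K\circ T_s,\om)=p\circ T_s$. Therefore (H2.2) bounds the
$\ga$-derivatives of $p\circ T_s$ up to order $\ell+1$. In terms of $p$,
this reads
\[
\big\|(\partial_{\ga_1}+s\partial_\theta)^i\,\partial^\beta p
\big\|_{L^\infty}\le\phi
\qquad\text{for } |s|\le c,\quad i+|\beta|\le\ell+1,
\]
where $\partial^\beta$ involves only $\ga_2,\dots,\ga_m$. The expression
inside the norm is a polynomial in $s$, with coefficients
$\binom ik\partial_\theta^k\partial_{\ga_1}^{i-k}\partial^\beta p$.
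These are fixed linear combinations of its values at $i+1$ points of
$[-c,c]$, so they are bounded by $C\phi$. Every partial derivative of
$p$ of order at most $\ell+1$ occurs among them.
\end{proof}

For $z\in\cB_{\rho/2}(O)$, put
$\Gamma(z)_\ga=S\big(\ep\cP(z)(\cdot,\ga)\big)$. When
$|\ep|(\phi+\alpha)$ is small, the two lemmas give
\[
\|\Gamma(z)-z_0\|_{\ell+1}\le C\phi|\ep|\le\rho/2 .
\]
By (H3.2), the estimate \eqref{contr} holds at each $\ga$, and hence for
families. The space $(\cB_{\rho/2}(O),d)$ is complete by
Lemma~\ref{lem:calc}(c). The fixed point of $\Gamma$ solves \eqref{inv}
for every $\ga\in O$, and satisfies the required estimate. \qed

\section{The Case of Small Delays}\label{sec:small}

Consider the equation
\begin{equation}\label{small}
\dot x(t)=f\big(x(t-\ep r)\big),
\end{equation}
where $r$ is a real functional of $x_t$, possibly depending on $\ep$.
Let $r(z)\colon\T\to\R$ be obtained from $r$ as $\cP(z)$ was obtained
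from $P$. For $\ell\ge3$, and with the $C^0$ distance in the hypothesis,
the next result is the autonomous case of \cite[Theorem 8.2]{YGL}.

\begin{corollary}
Let $\ell\ge1$, let $f$ be $C^{\ell+\Lip}$, and assume \textup{(H1)}.
Suppose that \textup{(H2.1)} and \textup{(H3.1)} hold with $r$ in place
of $\cP$. If $|\ep|(\phi+\alpha)\le c$, then \eqref{small} has a
periodic orbit $z$ with $\|z-z_0\|_{\ell+1}\le C\phi|\ep|$.
\end{corollary}

\begin{proof}
Put $b=\ep\om\,r(z)$ and $G=(f\circ K)'$. The invariance equation for
\eqref{small} is \eqref{inv}, with
\[
\ep\cP(z)(\theta)=f\big(K(\theta-b(\theta))\big)-f(K(\theta))
=-b(\theta)\int_0^1G\big(\theta-sb(\theta)\big)\,ds .
\]
On $\cB_\rho$ we have $\|G\|_\ell\le C$ and $\|b\|_\ell\le C\phi|\ep|$,
so $\|\ep\cP(z)\|_\ell\le C\phi|\ep|$. Since $G$ is Lipschitz,
\begin{align*}
\|\ep\cP(z)-\ep\cP(\tilde z)\|_0
&\le C\|b-\tilde b\|_0+\|\tilde b\|_0\|G-\tilde G\|_0\\
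&\le C|\ep|(\phi+\alpha)\,d(z,\tilde z).
\end{align*}
Now apply Theorem~\ref{thm:per} and Remark~\ref{rmk:ep}.
\end{proof}

\appendix
\section{Regularity Properties}\label{app}

\subsection{Function Spaces}
The definition of $\|G\|_j$ makes sense for maps between open subsets of
Banach spaces. For $j\ge1$, let $[G]_j$ be the same maximum without the
term $\|G\|_0$, so that $[G]_{j+1}=\|DG\|_j$.

In finite dimensions, a continuous function is $R$-Lipschitz along
segments exactly when its distributional derivatives in all unit
directions are bounded by $R$ (see \cite[\S4.2.3]{EG}). Applying this
repeatedly, for continuous $G$,
\begin{equation}\label{weak}
\|G\|_j=\sup\big\{\|\partial_{v_1}\cdots\partial_{v_i}G\|_{L^\infty}:
\ 0\le i\le j,\ |v_1|=\dots=|v_i|=1\big\}.
\end{equation}
Up to a constant depending only on $j$ and the dimension, it suffices to
use coordinate directions.

\begin{lemma}\label{lem:calc}
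Let $j\ge1$.
\begin{itemize}
\item[(a)] For a bounded bilinear product,
$\|GH\|_j\le C\|G\|_j\|H\|_j$.
\item[(b)] If $H$ has a convex domain, then $[H\circ G]_j\le C[G]_j$,
where $C$ depends only on $j$ and on upper bounds for $[G]_j$ and
$[H]_j$.
\item[(c)] In finite dimensions, a bound $\|G\|_j\le R$ is preserved by
uniform limits and by averages.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=1$, (a) and (b) are the usual rules for Lipschitz constants. The
inductive steps are $D(GH)=(DG)H+G\,DH$ and
$D(H\circ G)=(DH\circ G)\,DG$. By \eqref{weak}, the bound in (c) is
equivalent to the inequalities
$|\int G\cdot\partial_{v_1}\cdots\partial_{v_i}\psi|
\le R\|\psi\|_{L^1}$ for all test functions $\psi$. These are preserved
by both operations.
\end{proof}

\begin{lemma}[Inverse function theorem]\label{lem:ift}
Let $F$ be a $C^{\ell+\Lip}$ map between Banach spaces, defined near
$z_0$, with $DF(z_0)$ an isomorphism. Then $F$ maps a neighborhood of
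$z_0$ bijectively onto a ball around $F(z_0)$, and the inverse $S$
satisfies $\|S\|_{\ell+1}<\infty$.
\end{lemma}

\begin{proof}
The classical theorem \cite[(10.2.5)]{Di} gives a $C^1$ inverse, with
$DS=(DF\circ S)^{-1}$ bounded on a small ball. Inversion of operators is
smooth, with bounded derivatives, near $DF(z_0)$. So by
Lemma~\ref{lem:calc}(b), $[S]_j<\infty$ implies
$[S]_{j+1}=\|DS\|_j<\infty$ for $1\le j\le\ell$.
\end{proof}

\subsection{The Parameter Domain}\label{app:domain}
In \cite{YGL}, the Lipschitz constant of the top derivative is taken
over all pairs of points. This is our norm when $O$ is convex. It is
equivalent to ours when $O$ is \emph{compensated}, meaning that any two
points are joined in $O$ by a path of length at most a constant times
their distance. The closure lemma on which the proof in \cite{YGL} rests
(Lemma A.8 there) is stated for such domains. For them the distinction
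is immaterial. We add two remarks that cover all other bounded open
sets.

First, Theorem~\ref{thm:smooth} remains true as stated if (H2.2) is
assumed only in the norm of \cite{YGL}. Indeed, let $O'\subset O$ be a
ball. By Whitney's theorem \cite[Ch.~VI, Theorem 4]{St}, a
$C^{\ell+\Lip}$ function on a convex set extends to the whole space,
with its norm multiplied by a factor depending only on $\ell$ and the
dimensions. A partition of unity in $\theta$ makes the extension
periodic. So every family in $\cB_{c\rho}(O')$ is the restriction of a
family in the ball of \cite{YGL}. As $\cP(z)(\cdot,\ga)$ involves only
$z_\ga$, our (H2.2) holds on $O'$ with radius $c\rho$. The theorem then
applies on every such $O'$ with the same constants, and the solutions
agree on overlaps by Remark~\ref{rmk:unique}.

Second, on a general $O$ the Lipschitz bound in the conclusion has to be
understood locally, as we have done. Take $\ell=1$,
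$O=(-1,0)\cup(0,1)$, $q(\ga)=\ga+\operatorname{sgn}\ga$, and the system
on $\mathbb{C}\times\R$
\[
\dot w=(1-|w|^2)w+2\pi i(1+y^2)w,\qquad \dot y=-y+\ep q(\ga).
\]
The unperturbed multipliers are $1,e^{-1},e^{-2}$, and $q'\equiv1$, so
the hypotheses hold in either norm. The frequency is
$\om_\ga=1+\ep^2q(\ga)^2$, whose derivative jumps across $\ga=0$.

\end{document}
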